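\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lt}[1]{\overleftarrow{#1}}
\newcommand{\rt}[1]{\overrightarrow{#1}}
\newcommand{\dorf}[1]{\lceil #1\rceil}
\newcommand{\cyc}{\sum\nolimits_{\mathrm{cyc}}}

\begin{document}
\title{Lie 2-algebras, linear functions and quasi-Poisson groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Lang, Sheng and Xu that the dual of a Lie $2$-algebra is a Lie-quasi-Poisson groupoid. Each defining condition is evaluated on linear functions, where it becomes an axiom of a $2$-term $L_\infty$-algebra. The same computation identifies the Lie quasi-bialgebroid of the groupoid. No integration theorem, graded manifold or duality theory of double structures is used. We also obtain their second construction, a new $2$-term $L_\infty$-algebra mapping to the given one, by twisting a simpler algebra with a $2$-cochain.
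\end{abstract}

\section{Introduction}

The notion of a Lie 2-algebra is due to Baez and Crans \cite{BC}, who proved that it is equivalent to that of a 2-term $L_\infty$-algebra $\g=\g_0\oplus\g_{-1}$. Since the dual of a Lie algebra carries the Lie-Poisson structure, one may ask what the dual of a Lie 2-algebra carries. The main theorem of Lang, Sheng and Xu \cite[Theorems 5.6 and 5.9]{LSX} gives the answer: the action groupoid $\Gamma=\g_{-1}^*\times\g_0^*\rightrightarrows\g_{-1}^*$ has an explicit linear quasi-Poisson structure $(\Pi,\phi)$. See \cite{LL} for a survey and \cite{CLL} for further work on this groupoid.

The proof in \cite{LSX} uses the symplectic NQ-manifold $T^*[2]\g^*[1]$ to produce a Lie quasi-bialgebroid $(A,\delta,\phi)$. The existence of $\Pi$ then comes from the universal lifting theorem of Iglesias Ponte, Laurent-Gengoux and Xu \cite{ILX}, which rests on a construction on the space of $A$-paths. Another approach goes through duality. For strict Lie 2-algebras, the statement is a case of Mackenzie's duality between LA-groupoids and PVB-groupoids \cite{Mackenzie}; see Bursztyn, Cabrera and del Hoyo \cite{BCH}. \'Alvarez and Cueca \cite{AC} extended this to a duality between quasi LA-groupoids and linear quasi-Poisson structures, which generalizes the theorem of \cite{LSX}. Their setting is that of graded Lie groupoids with a vector field that is homological up to homotopy. This is the work closest to ours.

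The present paper proves the theorem by linear algebra (Theorem \ref{thm:main}). The linear functions on $\Gamma$ form the space $W=\g_0\oplus\g_{-1}$ of morphisms of the Lie 2-algebra, and $-\Pi$ restricts to the Baez-Crans bracket on $W$. All tensors involved are determined by their values on $W$, and we find
\begin{eqnarray*}
\Pi \mbox{ is multiplicative}&\longleftrightarrow& l_1 \mbox{ is compatible with } l_2,\\
\half[\Pi,\Pi]_S=\lt\phi-\rt\phi&\longleftrightarrow& l_3 \mbox{ measures the failure of the Jacobi identity},\\
{}[\Pi,\lt\phi]_S=0&\longleftrightarrow& l_3 \mbox{ is closed}.
\end{eqnarray*}
The idea of dualizing the bracket functor belongs to the works just cited, and we do not claim it. Our contribution is to show that, over a point, none of the general theory is needed: the proof uses only the definitions and the basic properties of the Schouten bracket. That $(A,\delta,\phi)$ is a Lie quasi-bialgebroid is a consequence of the proof rather than its starting point.

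The authors of \cite{LSX} also construct a 2-term $L_\infty$-algebra $\tilde\g$ on $\g_{-1}\to\g_0\oplus\Hom(\g_0,\g_{-1})$ from the Courant algebroid $A\oplus A^*$, and verify case by case that there is a homomorphism $\tilde\g\to\g$ \cite[Theorems 4.6 and 4.11]{LSX}. We prove these two statements together (Theorem \ref{thm:new}). We first write down a simpler algebra $\hat\g$ that projects strictly onto $\g$, and then twist it, so that the homomorphism exists by construction. The proof of the main theorem does not depend on this part.

\vspace{2mm}
\noindent{\bf Notations:} Vector spaces are real and finite dimensional. The letters $x,y,z$ stand for elements of $\g_0$, and $m,n$ for elements of $\g_{-1}$. We write $[\cdot,\cdot]$ for $l_2$, $[\cdot,\cdot]_S$ for the Schouten bracket, and $\cyc$ for a sum over cyclic permutations of three arguments. For a multivector field $Q$ we abbreviate $Q(df_1,\dots,df_k)$ to $Q(f_1,\dots,f_k)$.

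\section{Preliminaries}

\begin{defi}[\cite{BC}]
A {\bf 2-term $L_\infty$-algebra} consists of a linear map $l_1:\g_{-1}\to\g_0$, a skew-symmetric bracket on $\g_0$, a bilinear map $[x,m]=-[m,x]\in\g_{-1}$ and a map $l_3:\wedge^3\g_0\to\g_{-1}$, such that
\begin{gather}
l_1[x,m]=[x,l_1m],\qquad [l_1m,n]=[m,l_1n],\tag{L1}\label{L1}\\
[x,[y,z]]-[y,[x,z]]-[[x,y],z]=l_1l_3(x,y,z),\tag{L2}\label{L2}\\
[x,[y,m]]-[y,[x,m]]-[[x,y],m]=l_3(x,y,l_1m),\tag{L3}\label{L3}\\
\delta l_3=0.\tag{L4}\label{L4}
\end{gather}
Here, for a skew-symmetric $k$-linear map $P$ on $\g_0$,
\begin{equation}\label{eq:delta}
\delta P(x_0,\dots,x_k)=\sum_i(-1)^i[x_i,P(\dots\widehat{x_i}\dots)]
+\sum_{i<j}(-1)^{i+j}P([x_i,x_j],\dots\widehat{x_i}\dots\widehat{x_j}\dots).
\end{equation}
\end{defi}

Let $\Pi$ be a bivector field and $\{f,g\}=\Pi(f,g)$. With the sign convention of \cite{ILX}, its Schouten bracket with a $k$-vector field $Q$ is
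\begin{equation}\label{eq:schouten}
[\Pi,Q]_S(f_0,\dots,f_k)=\sum_i(-1)^i\{f_i,Q(\dots\widehat{f_i}\dots)\}
+\sum_{i<j}(-1)^{i+j}Q(\{f_i,f_j\},\dots\widehat{f_i}\dots\widehat{f_j}\dots).
\end{equation}
In particular, $\half[\Pi,\Pi]_S(f,g,h)=\cyc\{f,\{g,h\}\}$.

Let $\Gamma\rightrightarrows M$ be a Lie groupoid, in which $gh$ is defined when $t(g)=s(h)$, and let $A$ be its Lie algebroid. A section $P$ of $\wedge^kA$ has a left-invariant extension $\lt P$ and a right-invariant extension $\rt P$; for a function, $\lt f=t^*f$ and $\rt f=s^*f$. The bracket $[\cdot,\cdot]_A$ is the Schouten bracket of right-invariant extensions. Left-invariant and right-invariant multivector fields commute.

\begin{defi}
A bivector field $\Pi$ on $\Gamma$ is {\bf multiplicative} if $\Pi\oplus\Pi\oplus(-\Pi)$ vanishes on pairs of covectors conormal to the graph $\Lambda=\{(g,h,gh)\}\subset\Gamma^3$. A {\bf quasi-Poisson groupoid} $(\Gamma,\Pi,\phi)$ consists of a multiplicative $\Pi$ and a section $\phi$ of $\wedge^3A$ with
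\[
\half[\Pi,\Pi]_S=\lt\phi-\rt\phi,\qquad [\Pi,\lt\phi]_S=0.
\]
A {\bf Lie quasi-bialgebroid} $(A,\delta,\phi)$ consists of a degree $1$ derivation $\delta$ of both $\wedge$ and $[\cdot,\cdot]_A$ on the sections of $\wedge^\bullet A$, and a section $\phi$ of $\wedge^3A$, with $\delta^2=-[\phi,\cdot]_A$ and $\delta\phi=0$. We say that $\Pi$ {\bf induces} $\delta$ if $\lt{\delta P}=-[\Pi,\lt P]_S$ for all $P$.
\end{defi}

Up to the signs of $\delta$ and $\phi$, these are the notions of \cite{ILX}; Lie quasi-bialgebroids go back to \cite{Roytenberg}. For a function $f$ and a section $e$ of $A$, the last condition reads $\lt{\delta f}=\Pi(t^*f,\cdot)$ and $\lt{\delta e}=L_{\lt e}\Pi$, as in \cite{LSX}.

\section{Lie 2-algebras and linear quasi-Poisson groupoids}

Let $\g$ be a 2-term $L_\infty$-algebra. Put $M=\g_{-1}^*$ and $\Gamma=\g_{-1}^*\times\g_0^*$, with the groupoid structure
\[
s(\alpha,\xi)=\alpha,\qquad t(\alpha,\xi)=\alpha-\xi\circ l_1,\qquad
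(\alpha,\xi)(\alpha-\xi\circ l_1,\eta)=(\alpha,\xi+\eta).
\]
Its Lie algebroid is the action algebroid $A=M\times\g_0^*$, in which constant sections commute and the anchor sends $\xi$ to the constant vector field $\xi\circ l_1$. Sections of $\wedge^kA$ are skew-symmetric $k$-linear maps from $\g_0$ to $C^\infty(M)$. Since $\g_{-1}\subset C^\infty(M)$, the map $l_3$ is such a section. The operator $m\mapsto[x,m]$ defines a linear vector field on $M$, whose action on a function $f$ we write as $[x,f]$. Formula \eqref{eq:delta} then defines $\delta$ on all sections of $\wedge^\bullet A$.

\begin{thm}\label{thm:main}
Let $\phi=-l_3$, and let $\Pi$ be the linear bivector field on $\Gamma$ given by
\[
\Pi(dx,dy)=-[x,y],\qquad \Pi(dx,dm)=-[x,m],\qquad \Pi(dm,dn)=-[l_1m,n].
\]
Then $(\Gamma,\Pi,\phi)$ is a quasi-Poisson groupoid, $(A,\delta,\phi)$ is a Lie quasi-bialgebroid, and $\Pi$ is the unique multiplicative bivector field that induces $\delta$.
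\end{thm}

We first describe the space $W=\g_0\oplus\g_{-1}$ of linear functions on $\Gamma$. It contains $s^*m=m$ and $t^*m=m-l_1m$. Following \cite{BC}, define $\sigma,\tau:W\to\g_0$ and a bracket on $W$ by
\begin{gather*}
\sigma(x+m)=x,\qquad \tau(x+m)=x+l_1m,\\
[x+m,y+n]=[x,y]+[x,n]+[m,y]+[l_1m,n].
\end{gather*}
The bracket is skew-symmetric by \eqref{L1}, and $\Pi$ is defined by $\{u,v\}=-[u,v]$ for $u,v\in W$.

\begin{lem}\label{lem:W}
For $u,v,w,w_i\in W$ and a section $P$ of $\wedge^kA$, we have
\begin{align}
\sigma[u,v]&=[\sigma u,\sigma v], & \tau[u,v]&=[\tau u,\tau v],\label{eq:a}\\
[w,t^*m]&=t^*[\sigma w,m], & [w,s^*m]&=s^*[\tau w,m],\label{eq:b}\\
\lt P(w_1,\dots,w_k)&=t^*P(\sigma w_1,\dots,\sigma w_k), &
\rt P(w_1,\dots,w_k)&=s^*P(\tau w_1,\dots,\tau w_k).\label{eq:c}
\end{align}
\end{lem}

\begin{proof}
The first identity in \eqref{eq:a} and the second in \eqref{eq:b} restate the definition of the bracket. The other two follow from \eqref{L1}:
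\begin{align*}
\tau[x+m,y+n]&=[x,y]+[x,l_1n]+[l_1m,y]+[l_1m,l_1n],\\
[x+n,m-l_1m]&=[x,m]-[x,l_1m]+[l_1n,m]-[n,l_1m]=[x,m]-l_1[x,m].
\end{align*}
For $\eta\in\g_0^*$, multiplying $g=(\alpha,\xi)$ by the arrow with second component $\epsilon\eta$ gives $(\alpha,\xi+\epsilon\eta)$ on one side and $(\alpha+\epsilon\eta\circ l_1,\xi+\epsilon\eta)$ on the other. Hence $\lt\eta=(0,\eta)$ and $\rt\eta=(\eta\circ l_1,\eta)$, that is, $\lt\eta(w)=\eta(\sigma w)$ and $\rt\eta(w)=\eta(\tau w)$. Taking wedge products and multiplying by $t^*f$ or $s^*f$ gives \eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A multivector field on $\Gamma$ is determined by its values on $W$.

\smallskip
\emph{Step 1: $\Pi$ is multiplicative.} The graph $\Lambda$ is a linear subspace of $\Gamma^3$, parametrized by $(\alpha,\xi,\eta)$. For $u=y+m$, $v=x+n$ and $w=z+k$ in $W$, the linear function $(u,v,-w)$ on $\Gamma^3$ restricts on $\Lambda$ to
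\[
\alpha(m+n-k)+\xi(y-l_1n-z)+\eta(x-z).
\]
So its differential is conormal to $\Lambda$ exactly when
\begin{equation}\label{eq:comp}
\sigma u=\tau v,\qquad w-v=u-\sigma u.
\end{equation}
On $(u,v,-w)$ and $(u',v',-w')$, the bivector field $\Pi\oplus\Pi\oplus(-\Pi)$ takes the value $-([u,u'],[v,v'],-[w,w'])$. We must therefore show that the triples satisfying \eqref{eq:comp} are closed under the componentwise bracket. The first equation is preserved by \eqref{eq:a}. For the second, we have $w=v+m$ and $\tau v=y$, and likewise with primes. Thus \eqref{eq:b} gives
\[
[w,w']-[v,v']=[y,m']+[m,y']+[m,m']=[u,u']-\sigma[u,u'].
\]

\smallskip
\emph{Step 2: $\Pi$ induces $\delta$.} By \eqref{eq:b} and the chain rule, $\{w,t^*f\}=-t^*[\sigma w,f]$ for all $f\in C^\infty(M)$. Evaluate \eqref{eq:schouten} for $Q=\lt P$ on $w_0,\dots,w_k\in W$. By \eqref{eq:a} and \eqref{eq:c}, each term is $-t^*$ of the corresponding term of \eqref{eq:delta} at $x_i=\sigma w_i$. The same holds with $s,\tau$ in place of $t,\sigma$. Hence
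\begin{equation}\label{eq:induce}
[\Pi,\lt P]_S=-\lt{\delta P},\qquad [\Pi,\rt P]_S=-\rt{\delta P}.
\end{equation}
In particular, $[\Pi,\lt\phi]_S=0$ by \eqref{L4}.

\smallskip
\emph{Step 3: $\half[\Pi,\Pi]_S=\lt\phi-\rt\phi$.} By \eqref{eq:c}, this equation says
\[
[u,[v,w]]-[v,[u,w]]-[[u,v],w]=s^*l_3(\tau u,\tau v,\tau w)-t^*l_3(\sigma u,\sigma v,\sigma w).
\]
Both sides are trilinear and skew-symmetric, so there are two cases. If $u,v,w\in\g_0$, the equation is \eqref{L2}, because $s^*-t^*=l_1$ on $\g_{-1}$. If $w=m\in\g_{-1}$, then $\sigma w=0$, and by \eqref{eq:a} and \eqref{eq:b} the equation is \eqref{L3} for $x=\tau u$ and $y=\tau v$. Thus $(\Gamma,\Pi,\phi)$ is a quasi-Poisson groupoid.

\smallskip
\emph{Step 4: the remaining assertions.} The operator $[\Pi,\cdot]_S$ is a derivation of $\wedge$ and $[\cdot,\cdot]_S$. By \eqref{eq:induce}, $\delta$ is a derivation of $\wedge$ and $[\cdot,\cdot]_A$, and
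\[
\rt{\delta^2P}=[\half[\Pi,\Pi]_S,\rt P]_S=[\lt\phi-\rt\phi,\rt P]_S=-\rt{[\phi,P]_A}.
\]
Together with \eqref{L4}, this shows that $(A,\delta,\phi)$ is a Lie quasi-bialgebroid.

Finally, let $B$ be the difference of two multiplicative bivector fields inducing $\delta$. Then $B(t^*m,\cdot)=0$ and $L_{\lt\eta}B=0$ for all $\eta\in\g_0^*$. Since $W=\g_0+t^*\g_{-1}$, it suffices to show that $B(x,y)=0$. This function is independent of $\xi$, because $L_{\lt\eta}B=0$. It also vanishes at each unit $e=(\alpha,0)$. Indeed, $(x,x,-x)$ and $(y,y,-y)$ are conormal to $\Lambda$ at $(e,e,e)$, so that $(1+1-1)B(x,y)(e)=0$.
\end{proof}

In \cite{LSX}, a quasi-Poisson structure on a 2-vector space with $\Pi$ and $\phi$ linear is called a {\bf Lie-quasi-Poisson groupoid}. The groupoid $\Gamma$ is the 2-vector space of the complex dual to $\g_{-1}\to\g_0$, and the tensors in Theorem \ref{thm:main} are linear. We have therefore proved

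\begin{thm}[\cite{LSX}]
For every Lie $2$-algebra, the dual $2$-vector space carries the structure of a Lie-quasi-Poisson groupoid.
\end{thm}

\begin{rmk}
Condition \eqref{eq:comp} says that $w$ is the composite of the morphisms $u$ and $v$ of the Lie 2-algebra. So Step 1 expresses that the bracket is a functor, and Step 3 that the Jacobiator is a natural transformation. This is the form that the dualities of \cite{Mackenzie,AC} take over a point.
\end{rmk}

\begin{ex}
Let $\g_{-1}=\g_0=\mathfrak k$ be a Lie algebra, with $l_1=\id$ and $l_3=0$. Then $(s,t)$ identifies $\Gamma$ with the pair groupoid of $\mathfrak k^*$. By \eqref{eq:b}, we have $\Pi=(-\pi)\oplus\pi$, where $\pi$ is the Lie-Poisson structure.
\end{ex}

\section{2-term $L_\infty$-algebras and linear sections of the double}

In this section we construct $\tilde\g$ together with its homomorphism to $\g$. Recall from \cite{BC} that a {\bf homomorphism} $\g\to\g'$ is a chain map $(F_0,F_1)$ with a map $F_2:\wedge^2\g_0\to\g'_{-1}$ such that
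\begin{equation}\label{eq:hom}
\left\{\begin{array}{rcl}
F_0[x,y]&=&[F_0x,F_0y]'+l_1'F_2(x,y),\\
F_1[x,m]&=&[F_0x,F_1m]'+F_2(x,l_1m),\\
F_1l_3(x,y,z)&=&l_3'(F_0x,F_0y,F_0z)+\cyc\big([F_0x,F_2(y,z)]'-F_2([x,y],z)\big).
\end{array}\right.
\end{equation}
It is {\bf strict} if $F_2=0$.

Let $H=\Hom(\g_0,\g_{-1})$ be the space of linear sections of $A$. We write $a=x+P$, $b=y+Q$, $c=z+R$ for elements of $\g_0\oplus H$, and $\pr$ for the projection to $\g_0$. Put
\begin{gather*}
Dm=l_1m+[\cdot,m],\qquad \omega(x,y)=l_3(x,y,\cdot),\qquad F_2(a,b)=\half(Py-Qx),\\
(x\cdot P)z=[x,Pz]-P[x,z],\qquad [P,Q]=Pl_1Q-Ql_1P,\\
a*b=[x,y]+\omega(x,y)+x\cdot Q-y\cdot P+[P,Q].
\end{gather*}
Operations of this kind also occur in the study of derivations of Lie 2-algebras \cite{CSZ}.

\begin{thm}\label{thm:new}
The complex $D:\g_{-1}\to\g_0\oplus H$ is a $2$-term $L_\infty$-algebra $\tilde\g$ with
\begin{align*}
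\tilde l_2(a,b)&=a*b+DF_2(a,b),\qquad\qquad \tilde l_2(a,m)=\half\big([x,m]+Pl_1m\big),\\
\tilde l_3(a,b,c)&=-\half l_3(x,y,z)-\half\cyc\big([x,F_2(b,c)]+P[y,z]+Pl_1F_2(b,c)\big),
\end{align*}
and $(\pr,\id,F_2)$ is a homomorphism from $\tilde\g$ to $\g$.
\end{thm}

Substituting $P=\xi\otimes m$, and so on, gives the formulas of \cite[Theorem 4.6]{LSX}. We start with the untwisted algebra.

\begin{lem}\label{lem:hat}
The operations $D$, $a*b$, $[a,m]=[x,m]$ and $\hat l_3(a,b,c)=l_3(x,y,z)$ define a $2$-term $L_\infty$-algebra $\hat\g$, and $(\pr,\id):\hat\g\to\g$ is a strict homomorphism.
\end{lem}

\begin{proof}
We have $\pr\circ D=l_1$ and $\pr(a*b)=[x,y]$. Hence the axioms with values in $\g_{-1}$ are inherited from $\g$, and $(\pr,\id)$ preserves all operations. It remains to prove $a*Dm=D[x,m]$ and $\cyc a*(b*c)=Dl_3(x,y,z)$.

For the first identity, the $\g_0$-components agree by \eqref{L1}. The $H$-components of $x*Dm$ and $P*Dm$, evaluated at $z$, are
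\begin{align*}
l_3(x,l_1m,z)+[x,[z,m]]-[[x,z],m]&=[z,[x,m]] &&\mbox{by \eqref{L3}},\\
-[l_1m,Pz]+P[l_1m,z]+Pl_1[z,m]-[l_1Pz,m]&=0 &&\mbox{by \eqref{L1}}.
\end{align*}

For the second, note that $[P,Q]$ is the commutator of the associative product $Pl_1Q$, and that $x$ acts on this product by derivations, by \eqref{L1}. This settles the cases with at least two arguments in $H$. The case of one argument in $H$ is the identity
\[
x\cdot(y\cdot P)-y\cdot(x\cdot P)-[x,y]\cdot P=\omega(x,y)l_1P-Pl_1\omega(x,y),
\]
whose two terms on the right come from \eqref{L3} and \eqref{L2}. For three arguments in $\g_0$, the $\g_0$-component is \eqref{L2}, and the $H$-component evaluated at $x'\in\g_0$ is
\[
\cyc\big(l_3(x,[y,z],x')+[x,l_3(y,z,x')]-l_3(y,z,[x,x'])\big)=[x',l_3(x,y,z)],
\]
which is \eqref{L4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
We use the standard transport of structure. An $L_\infty$-structure is a square-zero coderivation of degree $1$ on the reduced symmetric coalgebra of the shifted space, and a homomorphism is a coalgebra map intertwining the coderivations \cite{LM,BC}. The coalgebra map with components $(\id,\id,F_2)$ is invertible, since it preserves the word-length filtration and is the identity on the associated graded space. Conjugating the coderivation of $\hat\g$ by it gives a 2-term $L_\infty$-algebra $\tilde\g$ on the same complex, with a homomorphism $(\id,\id,F_2):\tilde\g\to\hat\g$. Composing with Lemma \ref{lem:hat} gives the required homomorphism to $\g$.

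The operations of $\tilde\g$ are now read off from \eqref{eq:hom}. The first two lines give $\tilde l_2$, since $F_2(a,Dm)=\half(Pl_1m-[x,m])$. For the third, write $\tilde l_2(a,b)=X+S$ with $X=[x,y]+l_1F_2(a,b)$ and $S\in H$, so that
\[
Sz=l_3(x,y,z)+\big([x,Qz]-[y,Pz]\big)+\big(P[y,z]-Q[x,z]\big)+[P,Q]z+[z,F_2(a,b)].
\]
Put $p=\cyc\big(P[y,z]+Pl_1F_2(b,c)\big)$ and $q=l_3(x,y,z)+\cyc[x,F_2(b,c)]$. The three middle terms of $Sz$ have cyclic sums $2\cyc[x,F_2(b,c)]$, $2\cyc P[y,z]$ and $2\cyc Pl_1F_2(b,c)$. Hence
\begin{equation}\label{eq:pq}
\cyc RX=p,\qquad \cyc Sz=2p+3q,
\end{equation}
and $\tilde l_3(a,b,c)=q-\half\cyc(Sz-RX)=-\half(p+q)$, as stated.
\end{proof}

\begin{rmk}
We check that $\tilde\g$ is the algebra attached to the Courant algebroid $A\oplus A^*$, the double of $(A,\delta,\phi)$. On the sections considered here, the pairing is $(a,b)_+=Py+Qx$. The anchor is $\rho(x+\xi)m=[x,m]+\xi(l_1m)$, so that $(e,Dm)_+=\rho(e)m$. On constant sections, the Dorfman bracket is
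\[
\dorf{x,y}=[x,y]+\omega(x,y),\qquad \dorf{x,\xi}=-\xi([x,\cdot]),\qquad \dorf{\xi,\eta}=0.
\]
The rules $\dorf{e,fe'}=f\dorf{e,e'}+(\rho(e)f)e'$ and $\dorf{e,e'}+\dorf{e',e}=D(e,e')_+$ then give $\dorf{x,Q}=x\cdot Q$, $\dorf{P,y}=-y\cdot P+D(Py)$ and $\dorf{P,Q}=[P,Q]$. Thus $\dorf{a,b}=a*b+D(Py)$, whose skew-symmetrization is $\tilde l_2(a,b)$. Moreover, $\tilde l_2(a,m)=\half(a,Dm)_+$, and \eqref{eq:pq} gives $\tilde l_3(a,b,c)=-\frac16\cyc(\tilde l_2(a,b),c)_+$. These are the operations of Roytenberg and Weinstein \cite{RW}. Their theorem was not used in the proof above.
\end{rmk}

\end{document}
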